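\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Non-degeneracy and gluing for a Grushin-type problem]
{A short proof of non-degeneracy and gluing of bubbling solutions
for a critical Grushin-type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a critical Grushin-type equation that comes from prescribing the
Webster scalar curvature under cylindrical symmetry. Gao, Guo and Zhou showed
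that its solutions with many bubbles on a circle are non-degenerate, and that a
second circle of bubbles can be attached to them. We derive both results from
one $C^2$ expansion of the energy of an explicit sum of bubbles. The argument
takes place in the energy space and needs neither Pohozaev identities nor
Green's function estimates. It also covers a wider range of dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Prescribing the Webster scalar curvature of the CR sphere leads, through the
Cayley transform, to a critical equation on the Heisenberg group \cite{JL}. For
cylindrically symmetric functions, that equation is the case $m_2=1$ of the
Grushin-type problem
\begin{equation}\label{grushin}
-\Delta_Yw-4|Y|^2\Delta_zw=R\,w^{\frac{m_1+2m_2+2}{m_1+2m_2-2}},
\qquad (Y,z)\in\R^{m_1}\times\R^{m_2}.
\end{equation}
Let $m_1=2k-2$, $m_2=n-k$ and $R=4K(z)$. For functions radial in $Y$, the
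substitution $|y|=|Y|^2$ turns \eqref{grushin} into
\begin{equation}\label{eq}
-\Delta u=K(z)\frac{u^p}{|y|},\quad u>0,\quad u\in D^{1,2}(\R^n),
\qquad x=(y,z)\in\R^k\times\R^{n-k}.
\end{equation}
Here $D^{1,2}(\R^n)$ is the completion of $C_c^\infty(\R^n)$ for the product
$\langle u,w\rangle=\int\nabla u\cdot\nabla w$, whose norm we write
$\|\cdot\|$. Throughout, $k\ge3$ and $n-k\ge2$, so that $n\ge5$, and
\[
p=\frac n{n-2},\qquad a=\frac{n-2}2=\frac1{p-1},\qquad \tau=\frac{n-4}{n-2}.
\]

When $K\equiv1$, equation \eqref{eq} is solved by the bubbles
\[
U_{\zeta,\mu}(x)=c_n\Big(\frac{\mu}{(1+\mu|y|)^2+\mu^2|z-\zeta|^2}\Big)^a,
\qquad c_n=\big((n-2)(k-1)\big)^a.
\]
Castorina, Fabbri, Mancini and Sandeep \cite{CFMS} proved that
\begin{equation}\label{kernel}
\Big\{\psi\in D^{1,2}(\R^n):-\Delta\psi=p\frac{U_{\zeta,\mu}^{p-1}}{|y|}\psi\Big\}
=\operatorname{span}\big\{\partial_\mu U_{\zeta,\mu},\,
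\partial_{z_1}U_{\zeta,\mu},\dots,\partial_{z_{n-k}}U_{\zeta,\mu}\big\}.
\end{equation}
This is the only earlier result on \eqref{eq} on which our arguments depend.

For non-constant $K$, solutions with two peaks were found by Cao, Peng and Yan
\cite{CPY}. Wang, Wang and Yang \cite{WWY} obtained infinitely many solutions
by taking the number of bubbles as the large parameter, an idea due to Wei and
Yan \cite{WY}. Other configurations are studied in \cite{CW,GWY}. We are
concerned with the solutions of Liu and Wang \cite{LW}.

Write $z=(z^1,z^2)\in\R^2\times\R^{n-k-2}$. Let $D_m\subset O(2)$ be generated
by the rotation of $z^1=(z_1,z_2)$ through $2\pi/m$ and the reflection
$z_2\mapsto-z_2$. Let $H_s$ be the space of $D_m$-invariant functions in
$D^{1,2}(\R^n)$, and put
\[
\zeta_j=\Big(\bar r_m\cos\frac{2(j-1)\pi}m,\ \bar r_m\sin\frac{2(j-1)\pi}m,\
\bar z_m^2\Big),\qquad j=1,\dots,m.
\]
Our first assumption is the following.

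\smallskip\noindent
$\mathbf{(K')}$: $K=K(|z^1|,z^2)\ge0$ is bounded and measurable. It is $C^2$
near a critical point $(r_0,z_0^2)$ with $r_0>0$ and $K(r_0,z_0^2)=1$. Its
Hessian at this point, in the variables $(|z^1|,z^2)$, is invertible and has
negative trace. We set $\zeta_0=(r_0,0,z_0^2)$.

\begin{thmA}[\cite{LW}]
Let $\frac{n+1}2\le k<n-1$, and let $K$ satisfy $\mathbf{(K')}$ and be $C^3$
near $\zeta_0$. For large $m$, \eqref{eq} has a solution
$u_m=\tilde\eta\sum_jU_{\zeta_j,\mu_m}+\phi_m\in H_s$ with
$\zeta_1\to\zeta_0$, $\mu_m\asymp m^{1/\tau}$ and
\[
\|\phi_m\|_*:=\sup_x|\phi_m(x)|\Big(\sum_{j=1}^m
\frac{\mu_m^a}{(1+\mu_m|y|+\mu_m|z-\zeta_j|)^{a+\tau}}\Big)^{-1}\to0.
\]
Here $\tilde\eta$ is a fixed cut-off function equal to $1$ near the circle
$\{y=0,\,|z^1|=r_0,\,z^2=z_0^2\}$.
\end{thmA}

We have quoted this construction from \cite{GGZ}; see Theorem A there, and the
proof of Lemma 2.1, which uses the stronger bound
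$\|\phi_m\|_*=O(\mu_m^{-1-\epsilon})$. All that we retain from it is
\begin{equation}\label{ring}
\zeta_1\to\zeta_0,\qquad \mu_m\asymp m^{1/\tau},\qquad
\sup_{\R^n}\,|y|^a\Big|u_m-\sum_{j=1}^mU_{\zeta_j,\mu_m}\Big|\to0,
\end{equation}
which is checked in Lemma \ref{lem:star}. The first theorem contains the
non-degeneracy theorem of Gao, Guo and Zhou \cite[Theorem 1.1]{GGZ}, where
$n\ge8$, $\frac{n+1}2\le k<n-3$ and $K$ is $C^3$ near $\zeta_0$.

\begin{theorem}\label{thm:nondeg}
Let $k\ge3$, $n-k\ge2$, and assume $\mathbf{(K')}$. Let $u_m\in H_s$ be
solutions of \eqref{eq} satisfying \eqref{ring}, for instance those of
Theorem A. Then for large $m$ the solution $u_m$ is non-degenerate in $H_s$:
the only $\xi\in H_s$ with
\[
-\Delta\xi=pK(z)\frac{u_m^{p-1}}{|y|}\xi\quad\text{in }\R^n
\]
is $\xi=0$.
\end{theorem}

To attach a second circle of bubbles, write
$z=(z^*,z')\in\R^4\times\R^{n-k-4}$ and assume:

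\smallskip\noindent
$\mathbf{(K)}$: $K=K(|z^*|,z')\ge0$ is bounded and measurable. It is $C^2$ near
a critical point $(r_0,z_0')$ with $r_0>0$ and $K(r_0,z_0')=1$. Its Hessian at
this point, in the variables $(|z^*|,z')$, is invertible and has negative
trace. We set $\zeta_0=(r_0,0,0,0,z_0')$.

\smallskip
Let $X_s$ consist of the functions in $D^{1,2}(\R^n)$ that are even in
$z_1,z_2,z_4$ and invariant under the rotation of $(z_3,z_4)$ through $2\pi/q$.
Fix a smooth cut-off function $\eta(|y|,|z^*|,z')$ equal to $1$ near
$(0,r_0,z_0')$, and put
\[
\hat\zeta_j=\Big(0,0,\ \hat r_q\cos\frac{2(j-1)\pi}q,\
\hat r_q\sin\frac{2(j-1)\pi}q,\ \hat z_q'\Big),\qquad j=1,\dots,q.
\]
The second theorem contains \cite[Theorem 1.3]{GGZ}.

\begin{theorem}\label{thm:glue}
Let $k\ge3$, $n-k\ge4$, and assume $\mathbf{(K)}$.

{\rm(i)} For large $m$, \eqref{eq} has bounded solutions $u_m\in H_s$ that are
radial in $(z_3,z_4)$ and satisfy \eqref{ring} with centers in
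$\{z_3=z_4=0\}$.

{\rm(ii)} Take any such sequence and fix a large even $m$. For every large $q$,
\eqref{eq} has a solution
\[
v_q=u_m+\sum_{j=1}^q\eta U_{\hat\zeta_j,\lambda_q}+\psi_q,\qquad\psi_q\in X_s.
\]
As $q\to\infty$, we have $(\hat r_q,\hat z_q')\to(r_0,z_0')$ and
$\|\psi_q\|_{L^\infty}=o(\lambda_q^a)$, and $\lambda_qq^{-1/\tau}$ tends to a
positive constant.
\end{theorem}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm:glue}, problem \eqref{grushin} with
$m_1=2k-2$, $m_2=n-k$ and $R=4K$ has infinitely many positive solutions that
are radial in $Y$ and carry two circles of bubbles.
\end{corollary}

\begin{remark}
As printed, condition $(K_3)$ of \cite{GGZ} asks that the Hessian of $K$ in
$z_1,z_3,\dots,z_{n-k}$ be invertible. That matrix is singular, because the
critical point lies on a three-dimensional sphere of critical points. The
condition must therefore be read in the variables $(|z^*|,z')$, as in
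$\mathbf{(K)}$. The radial symmetry of $u_m$ in $(z_3,z_4)$ is implicit in
\cite{GGZ}, where $u_m$ has to lie in $X_s$ for all large $q$. It is explicit
in the analogous construction of \cite{GMPY2}.
\end{remark}

The proofs in \cite{GGZ} follow the method of Guo, Musso, Peng and Yan
\cite{GMPY,GMPY2}. One proves pointwise bounds for $u_m$ and $\xi$, expands
both functions and their gradients in Green's functions, and inserts the
expansions into two local Pohozaev identities. The gluing then requires the
Green's function of the linearized operator, a reduction in weighted norms, and
further Pohozaev identities.

We replace these steps by two observations. First, Hardy's inequality bounds
the error of an approximate solution by an unweighted $L^2$ norm, with a
constant independent of $m$. The square of this error is negligible compared
with the variation of the energy. Second, derivatives of a sum of bubbles with
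respect to its normalized parameters are bounded by the sum itself. Hence the
energy expansion can be differentiated twice at no cost, and a correction of
small norm does not affect the result. The first derivative gives existence and
the second gives non-degeneracy.

The plan of gluing onto a non-degenerate solution is taken from \cite{GMPY}.
For a fixed number of bubbles it is classical that the Hessian of the reduced
energy decides non-degeneracy; see \cite{BLR}, and \cite{CCD} for a recent
instance. A reduction in the energy space with an unbounded number of bubbles
appears, for another critical equation, in \cite{VW}.

Section \ref{sec:nondeg} proves Theorem \ref{thm:nondeg} and Section
\ref{sec:glue} proves Theorem \ref{thm:glue}. The computations with explicit
sums of bubbles are in the two appendices.

\section{Non-degeneracy of the solutions}\label{sec:nondeg}

To treat both theorems at once, we allow an extra symmetry group and a fixed
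background solution. Write
$z=(z^1,z^\flat,z')\in\R^2\times\R^d\times\R^{n-k-2-d}$ with $d\in\{0,2\}$, and
let $\Gamma\subset O(d)$ be a closed group, acting on $z^\flat$, that fixes no
non-zero vector. Let $H_m$ and $H_\infty$ be the subspaces of $D^{1,2}(\R^n)$
invariant under $D_m\times\Gamma$ and $O(2)\times\Gamma$ respectively, and let
$P=\{z:z_2=0,\ z^\flat=0\}$. We assume:
\begin{itemize}
\item[(a)] $K\ge0$ is bounded, measurable and $O(2)\times\Gamma$-invariant. It
is $C^2$ near a point $\zeta_0\in P$ with first coordinate $r_0>0$. At
$\zeta_0$ we have $K=1$, $\nabla K=0$, $\Delta K<0$, and the form $D^2K$ is
non-degenerate on $P$.
\item[(b)] Either $v=0$, or $n\ge7$ and $v\in H_\infty$ is a solution of
\eqref{eq}, non-degenerate in $H_\infty$, with $(1+|y|)^av$ bounded.
\item[(c)] As $m\to\infty$, possibly along a subsequence, $\zeta_1\in P$ tends
to $\zeta_0$, and $\mu=\mu_m$ satisfies $\mu m^{-1/\tau}\to\Lambda\in(0,\infty)$.
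\end{itemize}
Condition $\mathbf{(K')}$ gives (a) with $d=0$, and $\mathbf{(K)}$ gives (a)
with $d=2$ and any such $\Gamma$. Constants $C$ are independent of $m$, which
is always large. The small parameter is
\[
\delta=\sqrt m/\mu\to0.
\]

We replace every function $u$, including $v$, by
\begin{equation}\label{scale}
K(\zeta_1)^a\mu^{-a}u\big((0,\zeta_1)+x/\mu\big),
\end{equation}
and keep the names of the functions, groups and spaces. The coefficient in
\eqref{eq} becomes $K_m(z)=K(\zeta_1+z/\mu)/K(\zeta_1)$, and the centers become
$x_j=(0,\mu(\zeta_j-\zeta_1))$. Let $\Omega$ be the sector of points whose
nearest center is $x_1=0$. It contains any given ball for large $m$, and
$\int_{\R^n}F=m\int_\Omega F$ for invariant $F$.

The inequalities of Hardy (in the variable $y$) and Sobolev read
\[
\big\|\psi/|y|\big\|_{L^2}\le\tfrac2{k-2}\|\psi\|,\qquad
\|\psi\|_{L^{2p}}\le C\|\psi\|.
\]
By the first, $\langle\G g,\psi\rangle=\int g\psi/|y|$ defines a bounded
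operator $\G:L^2\to D^{1,2}$. By the second, the energy
\[
I(u)=\frac12\|u\|^2-\frac1{p+1}\int K_m\frac{u_+^{p+1}}{|y|}
\]
is $C^2$, with gradient and Hessian
\[
I'(u)=u-\G(K_mu_+^p),\qquad L_u\phi=\phi-p\,\G(K_mu_+^{p-1}\phi).
\]
The operator $L_u$ is self-adjoint, and it is a compact perturbation of the
identity because $u_+^{p-1}\in L^n$. H\"older's inequality gives
\begin{equation}\label{holder}
\|L_u-L_w\|\le C\|u-w\|^{p-1}.
\end{equation}

For $t=(s,\theta)\in\T:=\R\times P$, let $U_1=U_{\theta,e^s}$, and let
$U_2,\dots,U_m$ be its images under the rotations in $D_m$. Set
\[
W=\sum_{j=1}^mU_j,\qquad A=A_t=v+W\in H_m,\qquad Z_i=\partial_iA.
\]
From now on $\partial_i$, $\partial_{ij}$ and $\partial^\alpha$ are derivatives
in $t$, and $b\cdot Z=\sum b_iZ_i$. The next lemma is proved in Appendix
\ref{app:energy}.

\begin{lemma}\label{lem:approx}
The following hold uniformly for $|t|\le1$ and $|\alpha|\le2$.

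{\rm(i)} We have $|\partial^\alpha U_j|\le CU_j$, and
$\partial^\alpha(A-U_1)\to0$ locally uniformly in $x$. Moreover,
\[
W^{p-1}\le C(1+|x|)^{-6/5}\ \text{ in }\Omega,\qquad
A\le C(1+|y|)^{-a}\ \text{ in }\R^n.
\]

{\rm(ii)} $\|\partial^\alpha I'(A)\|=o(\delta)$. In particular
$\|L_AZ_i\|=o(\delta)$.

{\rm(iii)} There are $\kappa_m\in\R$ and $\omega_m\in P$, with $\omega_m=0$ if
$\zeta_1=\zeta_0$, such that $\delta^{-2}(I(A)-\kappa_m-\omega_m\cdot\theta)$
converges in $C^2(\{|t|\le1\})$ to
\[
\Psi(s,\theta)=-B_1D^2K(\zeta_0)[\theta,\theta]+B_2e^{-2s}
-B_3\Lambda^{4-n}e^{-(n-2)s}.
\]
The constants $B_1,B_2,B_3$ are positive and independent of $\Lambda$.
\end{lemma}

Define $\Lambda_*$ by $(n-2)B_3\Lambda_*^{4-n}=2B_2$. Then
$\partial_s\Psi(0)=0$ exactly when $\Lambda=\Lambda_*$, and in that case
$\partial_s^2\Psi(0)=-2(n-4)B_2\ne0$. Hence
\begin{equation}\label{morse}
\nabla\Psi(0)=0\ \text{ and }\ D^2\Psi(0)\text{ is invertible, if }
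\Lambda=\Lambda_*.
\end{equation}

To fix a complement of the $Z_i$, define $\ell=(\ell_i):H_m\to\T$ by
\[
\ell_i(\phi)=\int_{\{1<|y|<2,\ |z|<1\}}\phi\;\partial_iU_1\big|_{t=0},
\qquad H_m^0=\ker\ell.
\]
The matrix $(\ell_i(\partial_jU_1))$ does not depend on $m$, and at $t=0$ it is
the Gram matrix of linearly independent functions. So it is invertible for
$|t|\le t_*$, with some fixed $t_*\in(0,1]$. We restrict $t$ to this ball, and
all estimates below are uniform in it. By Lemma \ref{lem:approx}(i), the matrix
$(\ell_i(Z_j))$ has a bounded inverse, so
\begin{equation}\label{split}
H_m=H_m^0\oplus\operatorname{span}\{Z_i\},\qquad |b|\le C\|b\cdot Z\|.
\end{equation}

\begin{lemma}\label{lem:linear}
We have $\|\phi\|\le C\|L_A\phi\|$ for all $\phi\in H_m^0$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $t_m\to t$ and $\phi_m\in H_m^0$ with
$\|\phi_m\|=1$ and $L_A\phi_m\to0$, where $A=A_{t_m}$. Put
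$\psi_m=\sqrt m\,\phi_m$. By symmetry and Hardy's inequality,
\[
\int_\Omega\Big(|\nabla\psi_m|^2+\frac{\psi_m^2}{|y|^2}\Big)\le C.
\]
A subsequence converges, weakly in $H^1_{\rm loc}$ and strongly in
$L^2_{\rm loc}$, to some $\psi$. Both $\nabla\psi$ and $\psi/|y|$ lie in
$L^2(\R^n)$, so $\psi\in D^{1,2}(\R^n)$. For $\chi\in C_c^\infty(\Omega)$, the
symmetry of $L_A\phi_m$ gives
$|\langle L_A\psi_m,\chi\rangle|\le\|L_A\phi_m\|\,\|\chi\|$. Since
$K_mA^{p-1}\to U_1^{p-1}$ locally uniformly, we get
$-\Delta\psi=pU_1^{p-1}\psi/|y|$. Now $\psi$ is even in $z_2$ and
$\Gamma$-invariant, so \eqref{kernel} shows that it is a combination of the
$\partial_iU_1$. As $\ell(\psi)=0$, it vanishes.

For every $\rho>1$, Lemma \ref{lem:approx}(i) gives
\[
\|W^{p-1}\phi_m\|_{L^2}^2=\int_\Omega W^{2(p-1)}\psi_m^2
\le C\int_{|x|<\rho}\psi_m^2+C\rho^{-2/5}\int_\Omega\frac{\psi_m^2}{|y|^2}.
\]
Thus $W^{p-1}\phi_m\to0$ in $L^2$. Since $0\le A^{p-1}-v^{p-1}\le W^{p-1}$, it
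follows that $L_v\phi_m\to0$. If $v=0$, this is already absurd. If not, undo
the scaling \eqref{scale}. Then $L_v$ is a fixed compact perturbation of the
identity, so a subsequence of $\phi_m$ converges strongly to a unit vector in
its kernel. The limit belongs to $H_\infty$, because $\phi_m\in H_m$ and
$m\to\infty$. This contradicts (b).
\end{proof}

Write $N(A,\phi)=(A+\phi)_+^p-A^p-pA^{p-1}\phi$, so that
\begin{equation}\label{taylor}
I'(A+\phi)=I'(A)+L_A\phi-\G\big(K_mN(A,\phi)\big).
\end{equation}
For numbers $A>0$ and $\phi\in\R$ we have
\begin{equation}\label{elementary}
\begin{gathered}
|N|\le C|\phi|^p,\qquad |N|+A|\partial_AN|\le CA^{p-2}\phi^2,\\
|(A+\phi)_+^{p-1}-A^{p-1}|\le CA^{p-2}|\phi|.
\end{gathered}
\end{equation}
Indeed, by homogeneity we may take $A=1$. The bounds then follow from Taylor's
formula if $|\phi|\le\frac12$, and from $1<p<2$ otherwise.

\begin{lemma}\label{lem:transfer}
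If $u=A+\phi$ with $\|\phi\|=o(\delta)$, then
\begin{align}
\langle I'(u),Z_i\rangle&=\partial_iI(A)+o(\delta^2),\label{first}\\
\langle L_uZ_j,Z_i\rangle+\langle I'(u),\partial_{ij}A\rangle
&=\partial_{ij}I(A)+o(\delta^2),\label{second}\\
\|L_uZ_i\|&=o(\delta).\label{third}
\end{align}
\end{lemma}

\begin{proof}
Pairing \eqref{taylor} with $Z_i$ gives the identity
\begin{equation}\label{identity}
\langle I'(A+\phi),Z_i\rangle=\partial_iI(A)+\langle\partial_iI'(A),\phi\rangle
-\int K_m\frac{N(A,\phi)Z_i}{|y|}.
\end{equation}
We regard it as an identity in $t$, with $\phi$ held fixed. By Lemma
\ref{lem:approx}(ii), the second term on the right and its first derivatives
are $o(\delta^2)$. By Lemma \ref{lem:approx}(i), $|\partial^\alpha A|\le CA$
and $A^{p-1}\le C/|y|$. So \eqref{elementary} bounds the last integrand and its
first derivatives by $C\phi^2/|y|^2$, whose integral is $o(\delta^2)$. Thus
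\eqref{identity} gives \eqref{first}, and its derivative in $t_j$ gives
\eqref{second}. Finally,
\[
\|(L_u-L_A)Z_i\|\le C\|A^{p-1}\phi\|_{L^2}\le C\|\phi\|=o(\delta),
\]
which together with Lemma \ref{lem:approx}(ii) gives \eqref{third}.
\end{proof}

We shall use twice the following consequence of Brouwer degree theory. If
continuous maps from $\{|t|\le t_*\}$ to $\T$ converge uniformly to a $C^1$ map
with a non-degenerate zero at $0$, then they eventually have zeros $t_m\to0$.

\begin{proposition}\label{prop:nondeg}
Assume {\rm(a)--(c)}. Let $u=u_m\in H_m$ satisfy $I'(u)=0$ and
$\sup|y|^a|u-A_0|\to0$. Then $L_u$ is injective on $H_m$ for large $m$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} The maps $t\mapsto\ell(u-A_t)$ converge uniformly to
$t\mapsto\ell(U_{0,1}-U_{\theta,e^s})$, which has a non-degenerate zero at $0$.
So there are $t_m\to0$ such that $\phi:=u-A\in H_m^0$, where $A=A_{t_m}$. Since
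$|Z_i|\le C|y|^{-a}$, we still have $\sup|y|^a|\phi|\to0$. Hence
$|N(A,\phi)|\le C|\phi|^p\le o(1)|\phi|/|y|$. By Lemma \ref{lem:linear},
\eqref{taylor} and Hardy's inequality,
\[
\|\phi\|\le C\|I'(A)\|+C\|N(A,\phi)\|_{L^2}\le o(\delta)+o(1)\|\phi\|.
\]
Thus $\|\phi\|=o(\delta)$ and Lemma \ref{lem:transfer} applies. As $I'(u)=0$,
the $s$-component of \eqref{first} and Lemma \ref{lem:approx}(iii) give
$\partial_s\Psi(0)=0$. So $\Lambda=\Lambda_*$, and $D^2\Psi(0)$ is invertible.

\textbf{Step 2.} Let $\xi\in H_m$ and $L_u\xi=0$. Write $\xi=b\cdot Z+\xi^0$
with $\xi^0\in H_m^0$. By \eqref{holder}, Lemma \ref{lem:linear} also holds for
$L_u$. Therefore \eqref{third} gives
\[
\|\xi^0\|\le C\|L_u\xi^0\|=C\|L_u(b\cdot Z)\|=o(\delta)|b|.
\]
Using \eqref{second}, \eqref{third} and Lemma \ref{lem:approx}(iii), we obtain
for every $i$
\[
0=\langle L_u\xi,Z_i\rangle
=\sum_jb_j\langle L_uZ_j,Z_i\rangle+\langle\xi^0,L_uZ_i\rangle
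=\delta^2\Big(\sum_j\partial_{ij}\Psi(0)b_j+o(1)|b|\Big).
\]
Hence $b=0$ for large $m$, and then $\xi^0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
If $u_m$ were degenerate along a subsequence, then (c) would hold along a
further subsequence. Take $d=0$ and $v=0$, so that $H_m=H_s$. The scaling
\eqref{scale} preserves $\sup|y|^a|u|$ up to the factor $K(\zeta_1)^a\to1$, and
$|y|^aA_0\le C$. So \eqref{ring} gives $\sup|y|^a|u_m-A_0|\to0$ in the new
variables, and Proposition \ref{prop:nondeg} yields a contradiction.
\end{proof}

\section{Construction of the glued solutions}\label{sec:glue}

We keep assumptions (a) and (b), and choose $\zeta_1=\zeta_0$ and
$\mu=\Lambda_*m^{1/\tau}$.

\begin{lemma}\label{lem:solve}
For each $g\in H_m$ there is a unique pair $(\phi,c)\in H_m^0\times\T$ with
$L_A\phi=g+c\cdot Z$. It depends continuously on $(t,g)$, and
$\|\phi\|+|c|\le C\|g\|$.
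\end{lemma}

\begin{proof}
Pair the equation with $c\cdot Z$. Lemma \ref{lem:approx}(ii) and \eqref{split}
give $\|c\cdot Z\|\le\|g\|+o(1)\|\phi\|$, and the estimate follows from Lemma
\ref{lem:linear}. So the map $(\phi,c)\mapsto L_A\phi-c\cdot Z$ is injective.
It is a compact perturbation of $(\phi,c)\mapsto\phi-c\cdot Z$, which is an
isomorphism by \eqref{split}. It is therefore invertible. As it is continuous
in $t$, so is its inverse.
\end{proof}

The mean value inequality supplies the only pointwise estimate that we need for
the correction.

\begin{lemma}\label{lem:sup}
Let $\phi=\G g$ with $g\in L^2$ and $|g|\le M(1+|y|)^{-a-1}$. Then
\[
(1+|y|)^a|\phi|\le C\big(\varepsilon^{-a}\|\phi\|+\varepsilon M\big)
\quad\text{a.e., for every }\varepsilon\in(0,\tfrac12].
\]
\end{lemma}

\begin{proof}
Let $x_0=(y_0,z_0)$ be a Lebesgue point of $\phi$, let $\rho=1+|y_0|$, and let
$B$ be the ball with center $x_0$ and radius $\varepsilon\rho$. In $B$ we have
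$|\Delta\phi|\le CM\rho^{-a-1}/|y|$. Since $\Delta|y|=(k-1)/|y|$ in the sense of
distributions, both functions $\pm\phi+CM\rho^{-a-1}(|y|-|y_0|)$ are
subharmonic in $B$. Hence
\[
|\phi(x_0)|\le\frac1{|B|}\int_B|\phi|+C\varepsilon M\rho^{-a}
\le C(\varepsilon\rho)^{-a}\|\phi\|_{L^{2p}}+C\varepsilon M\rho^{-a}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:exist}
For large $m$, the functional $I$ has a positive critical point
$u=A_{t_m}+\phi\in H_m$ with $t_m\to0$ and $\sup(1+|y|)^a|\phi|\to0$. If $v$ is
radial in $y$, so is $u$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We solve a truncated problem. Fix $C_0$ so that
$T:=C_0(1+|y|)^{-a}$ satisfies $T\ge2A$, and let
\[
f(w)=f(x,w)=p\int_0^w\big(\min\{\sigma,2T-\sigma\}\big)_+^{p-1}\,d\sigma.
\]
Then $f(w)=w_+^p$ for $w\le T$, $0\le f\le2T^p$, and
$|f'(w)-f'(\tilde w)|\le p|w-\tilde w|^{p-1}$. Thus
$\widetilde N(\phi):=f(A+\phi)-A^p-pA^{p-1}\phi$ vanishes at $0$ and satisfies
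\[
\|\widetilde N(\phi)-\widetilde N(\tilde\phi)\|_{L^2}
\le C(\|\phi\|+\|\tilde\phi\|)^{p-1}\|\phi-\tilde\phi\|.
\]
The equation
\begin{equation}\label{projected}
A+\phi-\G\big(K_mf(A+\phi)\big)=c\cdot Z,\qquad(\phi,c)\in H_m^0\times\T,
\end{equation}
is the same as $L_A\phi=-I'(A)+\G(K_m\widetilde N(\phi))+c\cdot Z$. Lemma
\ref{lem:solve} turns it into a fixed point problem for $\phi$. On the ball
$\|\phi\|\le\delta$, the fixed point map has norm at most $o(\delta)+C\delta^p$
and Lipschitz constant at most $C\delta^{p-1}$. So \eqref{projected} has a
unique solution $\phi_t$ in this ball. It is continuous in $t$, and
$\|\phi_t\|+|c|=o(\delta)$. By uniqueness, $\phi_t$ is radial in $y$ if $v$ is.

\textbf{Step 2.} We remove the truncation. By \eqref{projected},
$\phi_t=\G g$ with
\[
g=K_mf(A+\phi_t)-K_mv^p-\sum_jU_j^p+\sum_{i,j}c_i\,\partial_i(U_j^p).
\]
Here $|g|\le CT^p\le C(1+|y|)^{-a-1}$. Since $\|\phi_t\|\to0$ and $\varepsilon$
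is arbitrary in Lemma \ref{lem:sup}, we get $\sup(1+|y|)^a|\phi_t|\to0$,
uniformly in $t$. Hence $A+\phi_t\le T$, and \eqref{projected} says that
$I'(A+\phi_t)=c\cdot Z$.

\textbf{Step 3.} We choose $t$. By \eqref{first} and Lemma
\ref{lem:approx}(iii), where now $\omega_m=0$, the continuous maps
\[
t\mapsto\big(\delta^{-2}\langle I'(A+\phi_t),Z_i\rangle\big)_i
\]
converge uniformly to $\nabla\Psi$. By \eqref{morse} they have zeros $t_m\to0$.
For $u=A_{t_m}+\phi_{t_m}$, the vector $I'(u)$ lies in the span of the $Z_i$
and is orthogonal to it, so $I'(u)=0$. Testing with the negative part of $u$
gives $u\ge0$. As $u$ is superharmonic and not identically zero, it is
positive.
\end{proof}

Let us return to the original variables. Proposition \ref{prop:exist} gives a
solution of \eqref{eq} of the form
\begin{equation}\label{original}
v+\sum_{j=1}^mU_{\zeta_j,\mu_m}+\phi,\qquad \phi\in H_m,\qquad
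\sup\,(\mu_m^{-1}+|y|)^a|\phi|\to0,
\end{equation}
where now $\zeta_1=\zeta_0+\theta_m/\mu\in P$ and $\mu_m=e^{s_m}\mu$, with
$(s_m,\theta_m)=t_m\to0$.

\begin{proof}[Proof of Theorem \ref{thm:glue}]
For (i), apply \eqref{original} with $d=2$, $\Gamma=O(2)$ and $v=0$.

For (ii), the proof of Theorem \ref{thm:nondeg}, with $d=2$ and $\Gamma=O(2)$,
shows that for large $m$ the solution $u_m$ is non-degenerate among functions
that are $D_m$-invariant in $(z_1,z_2)$ and radial in $(z_3,z_4)$. Fix such an
even $m$. The function $(1+|y|)^au_m$ is bounded, by \eqref{ring} and the
boundedness of $u_m$. Also $n\ge k+4\ge7$.

Now exchange the planes $(z_1,z_2)$ and $(z_3,z_4)$. Then (a) and (b) hold with
$\Gamma=D_m$ and $v=u_m$. With $q$ bubbles, \eqref{original} gives a solution
\[
v_q=u_m+\sum_{j=1}^qU_{\hat\zeta_j,\lambda_q}+\phi,\qquad
\|\phi\|_{L^\infty}=o(\lambda_q^a),
\]
with $(\hat r_q,\hat z_q')\to(r_0,z_0')$ and
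$\lambda_qq^{-1/\tau}\to\Lambda_*$. Put
$\psi_q=\phi+(1-\eta)\sum_jU_{\hat\zeta_j,\lambda_q}$. The added term is
uniformly $O(q\lambda_q^{-a})=o(1)$. Finally, $\psi_q$ is invariant under
$D_m\times D_q$, so it belongs to $X_s$ because $m$ is even.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Proposition \ref{prop:exist}, the solutions constructed in (i), and the
solutions $v_q$ built on them, are radial in $y$. Substitute $|y|=|Y|^2$.
\end{proof}

\appendix

\section{Basic estimates}\label{app:basic}

We use the variables \eqref{scale}, with $|t|\le1$. Write
$U=U_{0,1}\asymp(1+|x|)^{2-n}$ and $V=W-U_1$. Note that $U\in L^\nu$ for
$\nu>p$, and that $U^p/|y|\in L^1$.

Call a function $F\ge0$ \emph{tame} if it is smooth in $t$ and
$|\partial^\alpha F|\le C_\alpha F$ for all $\alpha$, with constants
independent of $t$, $x$, $m$ and any auxiliary parameter. Sums and integrals of
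tame functions with common constants are tame with the same constants. By the
product and chain rules, a product of two tame functions is tame, and so is any
fixed real power of a positive tame function. Since
$(1+e^s|y|)^2+e^{2s}|z-\theta|^2$ is tame, so are $U_j$, $V$ and $W$.

\begin{lemma}\label{lem:sum}
Let $\nu\ge1$ and $\frac\nu{n-2}<\beta\le1$. Then $W^\nu-U_1^\nu$ is tame, and
\begin{equation}\label{sum}
W^\nu-U_1^\nu\le C\mu^{-2\beta}U^{\nu-\beta}\quad\text{in }\Omega.
\end{equation}
Moreover, for fixed $x$ and $t$,
\begin{equation}\label{limit}
\mu^2V(x)\to\gamma\Lambda^{4-n}e^{-as},\qquad
\gamma=2c_n\sum_{i\ge1}(2\pi r_0i)^{2-n}.
\end{equation}
\end{lemma}

\begin{proof}
Tameness follows from
$W^\nu-U_1^\nu=\nu\int_0^1(U_1+\sigma V)^{\nu-1}V\,d\sigma$. We have
\[
|x_{i+1}|=2\mu\bar r_m\sin\frac{\pi i}m\asymp\frac\mu m\min\{i,m-i\},\qquad
\mu^2\Big(\frac m\mu\Big)^{n-2}\to\Lambda^{4-n}.
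\]
In $\Omega$ we have $|x-x_j|\ge\max\{|x|,|x_j|/2\}$. So for
$\frac1{n-2}<\beta\le1$,
\[
V\le CU^{1-\beta}\sum_{j\ge2}|x_j|^{-\beta(n-2)}\le C\mu^{-2\beta}U^{1-\beta}.
\]
Insert this bound, with exponents $\beta$ and $\beta/\nu$ respectively, into
the two terms of $W^\nu-U_1^\nu\le C(U^{\nu-1}V+V^\nu)$. This proves
\eqref{sum}.

For fixed $x$, we have $U_j(x)=(c_n+o(1))e^{-as}|x_j|^{2-n}$ uniformly in
$j\ge2$. By dominated convergence,
$\sum_{i=1}^{m-1}(m\sin\frac{\pi i}m)^{2-n}\to2\sum_{i\ge1}(\pi i)^{2-n}$. This
proves \eqref{limit}.
\end{proof}

\begin{lemma}\label{lem:star}
Functions of the form described in Theorem A satisfy \eqref{ring}.
\end{lemma}

\begin{proof}
Here we use the original variables. By symmetry, let $\zeta_1$ be the center
nearest to $z$, so that $|z-\zeta_j|\ge|\zeta_1-\zeta_j|/2$. Since $\tau<1$,
\[
|y|^a|\phi_m|\le\|\phi_m\|_*\sum_j(1+\mu_m|z-\zeta_j|)^{-\tau}
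\le C\|\phi_m\|_*(1+m\mu_m^{-\tau})\to0.
\]
Where $\tilde\eta\ne1$, the distance to the centers is bounded below. There
$|y|^a\sum_jU_{\zeta_j,\mu_m}\le Cm\mu_m^{-a}\to0$.
\end{proof}

\section{The error and the energy}\label{app:energy}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
(i) The bound on $\partial^\alpha U_j$ is tameness. Take $\nu=1$ and
$\beta=2/5$ in \eqref{sum}. This shows that $V$ and its derivatives in $t$ tend
to $0$ uniformly in $\Omega$, and that $W\le CU^{3/5}$ there. The bound on
$W^{p-1}$ follows, and by symmetry $W\le C(1+|y|)^{-a}$ everywhere. By (b), the
rescaled background satisfies $v\le C(\mu+|y|)^{-a}$. This completes (i).

\smallskip
(ii) Since $K$ is bounded, and $C^2$ near $\zeta_0$, we can write
\begin{equation}\label{K}
K_m(z)=1+\mu^{-1}g_m\cdot z+\mu^{-2}h_m(z),\qquad|h_m(z)|\le C|z|^2
\quad\text{on }\R^{n-k}.
\end{equation}
Here $g_m=\nabla K(\zeta_1)/K(\zeta_1)\to0$, and
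$h_m(z)\to\frac12D^2K(\zeta_0)[z,z]$ pointwise. Put
$Q(v,W)=(v+W)^p-v^p-W^p$. The equations for $v$ and $U_j$ give $I'(A)=-\G E$,
where $E$ is the invariant function
\[
E=K_m(W^p-U_1^p)-\sum_{j\ge2}U_j^p+(K_m-1)U_1^p+K_mQ(v,W).
\]
Each of the four terms is a tame function times a function independent of $t$.
For the last term this follows from
\[
Q(v,W)=p(p-1)\,vW\int_0^1\!\!\int_0^1(\sigma v+\sigma'W)^{p-2}\,d\sigma\,d\sigma'.
\]
So it suffices to show that each term is $o(\mu^{-1})$ in $L^2(\Omega)$.

The first two terms are bounded by $C(W^p-U_1^p)$. Apply \eqref{sum} with
$\max\{\frac12,\frac p{n-2}\}<\beta<\frac p2$, which is possible as $n\ge5$.
Then $U^{p-\beta}\in L^2$ and $\mu^{-2\beta}=o(\mu^{-1})$. For the third term,
use \eqref{K} and $(1+|x|)^2U^p\in L^2$.

The last term occurs only if $v\ne0$, so we may assume $n\ge7$. Since
$p-1\le\frac34\le1$,
\begin{equation}\label{Q}
0\le Q(v,W)\le p\min\{vW^{p-1},v^{p-1}W\}\le p\,v^{p-3/4}W^{3/4}.
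\end{equation}
Now $v\le C\mu^{-a}$, $\|W\|_{L^{3/2}}\le Cm$ and $m\le\mu$. Therefore
\[
\int_\Omega Q(v,W)^2=\frac1m\int_{\R^n}Q(v,W)^2
\le Cm^{1/2}\mu^{-(n+6)/4}=o(\mu^{-2}).
\]

\smallskip
(iii) We split
\[
I(A)=I(v)+mI(U_1)+\big[I(W)-mI(U_1)\big]+\big[I(A)-I(v)-I(W)\big].
\]
We shall find that, apart from an affine function of $\theta$, each piece is
$\delta^2$ times a function of $t$ that converges pointwise. The bounds giving
this convergence are bounds on tame functions. They therefore also show that
these functions of $t$ are bounded in $C^3$, and the Arzel\`a--Ascoli theorem
gives convergence in $C^2$.

\emph{One bubble.} Let $M_0=\int U^{p+1}/|y|$ and $M_2=\int z_1^2U^{p+1}/|y|$;
both are finite. By \eqref{K},
\[
mI(U_1)=\text{const}-\frac{mM_0}{(p+1)\mu}\,g_m\cdot\theta
-\frac{\delta^2}{p+1}\int h_m\frac{U_1^{p+1}}{|y|}.
\]
The linear term defines $\omega_m$, and it vanishes if $\zeta_1=\zeta_0$. By
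dominated convergence the last integral tends to
\[
\tfrac12M_0\,D^2K(\zeta_0)[\theta,\theta]+\tfrac12M_2\,\Delta K(\zeta_0)\,e^{-2s}.
\]
This gives the first two terms of $\Psi$, with $B_1=\frac{M_0}{2(p+1)}$ and
$B_2=-\frac{M_2\Delta K(\zeta_0)}{2(p+1)}>0$.

\emph{Interaction of the bubbles.} Since
$\langle U_i,U_j\rangle=\int U_i^pU_j/|y|$, symmetry gives
\[
I(W)-mI(U_1)=\delta^2\int_\Omega\frac{\mu^2}{|y|}
\Big(\frac{S_1}2-\frac{K_m}{p+1}(S_2-S_3)\Big),
\]
where
\[
S_1=\sum_{i\ne j}U_i^pU_j,\qquad S_2=W^{p+1}-U_1^{p+1},\qquad
S_3=\sum_{j\ge2}U_j^{p+1}.
\]
These functions are tame. As $p+1<n-2$, we may take $\nu=p+1$ and $\beta=1$ in
\eqref{sum}, and we obtain $S_1,S_3\le S_2\le C\mu^{-2}U^p$ in $\Omega$. At a
fixed point $x$,
\[
S_1=U_1^pV+O(V^p),\qquad S_2=(p+1)U_1^pV+O(V^2),\qquad S_3=O(V^{p+1}).
\]
By \eqref{limit} and dominated convergence, the integral over $\Omega$ tends to
\[
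-\frac\gamma2\Lambda^{4-n}e^{-as}\int\frac{U_1^p}{|y|}
=-B_3\Lambda^{4-n}e^{-(n-2)s},\qquad B_3=\frac\gamma2\int\frac{U^p}{|y|}.
\]

\emph{Interaction with the background.} Again we may assume $n\ge7$. The
equation for $v$ gives
\[
I(A)-I(v)-I(W)=-\int_0^1\!\!\int K_m\frac{Q(v,\sigma W)\,W}{|y|}\,dx\,d\sigma.
\]
The integrand is tame. By \eqref{Q}, the double integral is at most
\[
C\mu^{-a}\int\frac{W^p}{|y|}\le C\mu^{-a}m^p=C\delta^2m^{p-1}\mu^{2-a}.
\]
This is $o(\delta^2)$, because $m\le\mu$, $p-1\le\frac25$ and $a\ge\frac52$.
\end{proof}

\end{document}
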